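\documentclass[leqno]{article}

\title{The rate of simultaneous approximation by polynomials with integer coefficients in several variables and in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\maketitle

\begin{abstract}
We prove Jackson-type estimates for the approximation of a function and its derivatives by polynomials with integer coefficients on compact sets in $\R^d$. The only arithmetic condition imposed on the function is a necessary one. For functions of smoothness $s$ the classical order $n^{-s}$ holds on every compact set of diameter less than $4$. On larger sets it can fail, although a power rate persists on every semialgebraic set. We find the exact order on every rectangular box that admits non-trivial approximation: it is $n^{-s}$, $(n\log n)^{-2s/3}$ or $(n\log n)^{-s/2}$. We also prove a Dzyadyk-type theorem with integer coefficients on every quasidisk of capacity less than $1$, which answers a question of Trigub for these sets.
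\end{abstract}

\noindent
{\footnotesize {\sl AMS} {\it classification}: 41A10, 41A25, 41A28, 41A29, 41A63, 30E10.}

\section{Main results}

For a compact set $K\subset\R^d$ and $f\in C(K)$ we put
\[
E_n^{\Z}(f):=\inf\{\|f-P\|_K:\ P\in\Z[x_1,\dots,x_d],\ \deg P\le n\},
\]
where $\|\circ\|_K$ is the sup-norm on $K$. We call a polynomial $P$ with integer coefficients \emph{small} if $\|P\|_K<1$. Let $V(K)\subset\C^d$ be the set of common zeros of the small polynomials. The \emph{kernel} of $K$ is $J=J(K):=K\cap V(K)$.

On an interval $I$, Chebyshev's theorem gives for any polynomial $F$ with leading coefficient $a_F$
\begin{equation}\label{cheb}
\|F\|_I\ge |a_F|\,(|I|/4)^{\deg F}.
\end{equation}
Hence $J(I)=I$ if $|I|\ge4$, and then integer polynomials approximate only themselves. If $|I|<4$, there are non-zero small polynomials \cite{Fek}, and $J(I)$ is the finite set of algebraic integers all of whose conjugates lie in $I$ (see \cite{HZ,Fe,Be}). Gelfond \cite{Ge} (for $[0,1]$) and Trigub \cite{Tr1} (for all $|I|<4$) showed that Jackson's theorem remains true with integer coefficients under interpolation conditions on the kernel. So, on an interval, integrality restricts which functions can be approximated but does not change the order of approximation. We study what happens on other sets.

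Fix a closed cube that contains $K$ in its interior, and let $f$ be of class $C^s$ on it, $s\ge0$. If integer polynomials converge to $f$ uniformly on $K$ together with their derivatives up to order $s$, then there is $Q\in\Z[x_1,\dots,x_d]$ such that
\begin{equation}\label{cond}
\partial^a f=\partial^a Q\quad\text{on } J,\qquad |a|\le s
\end{equation}
(see Section 3). We assume nothing more. With $\omega(\circ,\delta)$ denoting the modulus of continuity on the cube, we set
\[
\Omega(\delta):=\delta+\max_{|a|=s}\omega\big(\partial^a(f-Q),\delta\big).
\]
In Sections 1--3 the letter $c$ stands for positive constants, which may change from line to line. They may depend on $K$, $s$ and other fixed data, but not on $f$ or $n$.

We say that $(\delta_n)$ is an \emph{upper scale} for $K$ if the following holds for each $s$ with some $n_0$. For every $f$ satisfying \eqref{cond} and every $n\ge\max\{n_0,\deg Q\}$ there is an integer polynomial $P$ of degree at most $n$ such that
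\begin{equation}\label{upper}
\|\partial^a f-\partial^a P\|_K\le c\,\delta_n^{\,s-|a|}\,\Omega(\delta_n),\qquad |a|\le s.
\end{equation}
We say that $(\delta_n)$ is a \emph{lower scale} if for each $s$ and each modulus of continuity $\omega\not\equiv0$ there is a function $f$ satisfying \eqref{cond} with $Q=0$ and $\Omega\le c\,\omega$, for which
\begin{equation}\label{lower}
E_n^{\Z}(f)\ge c\,\delta_n^{\,s}\,\omega(\delta_n)\quad\text{for all large } n.
\end{equation}
For real coefficients Jackson's theorem corresponds to $\delta_n=1/n$.

\begin{thm}\label{thmfin}
If $V(K)$ is finite, then $\delta_n=1/n$ is an upper scale for $K$. In particular, this holds for every compact set $K\subset\R^d$ of diameter less than $4$.
\end{thm}

For $d\ge2$ the kernel can be infinite and still different from $K$. Let $\rho(x)$ be the distance from $x$ to $J$, with $\rho\equiv1$ if $J$ is empty. Suppose that an integer polynomial $\Psi$ and a number $\ell\ge1$ satisfy
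\begin{equation}\label{loj}
\Psi=0\ \text{ on } J,\qquad \Psi\ge c\,\rho^{\,\ell}\ \text{ on } K.
\end{equation}
Such a pair exists for every semialgebraic $K$: take the sum of the squares of finitely many small polynomials that define $V(K)$, and apply the \L ojasiewicz inequality. We call the pair \emph{regular} if $\ell=1$, or if $\ell=2$ and $\Psi$ is a sum of squares of polynomials.

\begin{thm}\label{thmgen}
Let \eqref{loj} hold. Then \eqref{upper} is valid for $a=0$ with
\[
\delta_n=(n\log n)^{-2/(\ell+2)}.
\]
If the pair $(\Psi,\ell)$ is regular, this sequence is an upper scale. In all cases $n^{-\gamma}$ is an upper scale for every $0<\gamma<2/(\ell+2)$.
\end{thm}

The exponent $2/(\ell+2)$ cannot be increased for any $\ell$ (Remark \ref{remell}). The next result shows that Jackson's order is lost on a large class of sets. It applies, for example, if the interior of $K$ contains a piece of a coordinate axis of length greater than $4$.

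\begin{thm}\label{thmlow}
Let $J\ne K$. Suppose that the interior of $K$ contains an arc $\Gamma(I)$, where $|I|>4$ and $\Gamma\in\Z[\tau]^d$ is not constant. Then $(n\log n)^{-1/2}$ is a lower scale for $K$.
\end{thm}

Thus the number $4$ in Theorem \ref{thmfin} is best possible. On boxes we obtain a complete answer. We call a side \emph{short} if its length is less than $4$. A box without short sides coincides with its kernel.

\begin{thm}\label{thmbox}
Let $K=I_1\times\dots\times I_d$, $d\ge2$, be a non-degenerate box with at least one short side. The following sequence is both an upper and a lower scale for $K$:
\begin{itemize}
\item[\rm(i)] $1/n$, if no side is longer than $4$, or some side has an empty kernel;
\item[\rm(ii)] $(n\log n)^{-2/3}$, if {\rm(i)} does not apply and the kernel of each short side consists only of endpoints of that side;
\item[\rm(iii)] $(n\log n)^{-1/2}$ in all remaining cases.
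\end{itemize}
\end{thm}

For instance, the exact order of approximation of the approximable Lipschitz functions is $1/n$ on $[0,4]\times[0,1]$, $(n\log n)^{-2/3}$ on $[0,5]\times[0,1]$, and $(n\log n)^{-1/2}$ on $[0,5]\times[-1,1]$.

We now turn to the complex plane, where the coefficients are taken from $\Z[i]$. Among the unsolved questions in \cite[Section 4]{Tr2}, Trigub points out that no Dzyadyk-type theorem with integer polynomials is known, except on the square $0\le\operatorname{Re}z,\operatorname{Im}z\le1$.

Let $K\subset\C$ be the closure of a bounded Jordan domain whose boundary $L$ is a quasiconformal curve. This includes convex domains and piecewise smooth domains without cusps. Let $d_n(z)$ be the distance from $z\in L$ to the curve on which the exterior conformal map has modulus $1+1/n$. For non-integer $\alpha>0$ and $s=[\alpha]$, let $A^\alpha(K)$ be the class of functions analytic inside $K$ whose $s$th derivative satisfies a H\"older condition of order $\alpha-s$ on $K$. Non-trivial approximation requires $\operatorname{cap}K<1$. In that case the algebraic integers whose conjugates over $\Q(i)$ all lie in $K$ form a finite set, again denoted by $J$. We put $X(z):=\prod_{a\in J}(z-a)\in\Z[i][z]$.

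\begin{thm}\label{thmdz}
Let $K$ be as above, $\operatorname{cap}K<1$ and $f\in A^\alpha(K)$. Suppose there are $Q_k\in\Z[i][z]$, $k>s$, such that $Q_{k+1}\equiv Q_k \pmod{X^k}$ and
\begin{equation}\label{condc}
Q_k^{(j)}(a)=f^{(j)}(a)\quad\text{for}\quad
\begin{cases} j<k, & a\in J\setminus L,\\ j\le s, & a\in J\cap L.\end{cases}
\end{equation}
Then there are $P_n\in\Z[i][z]$ of degree at most $n$ and a constant $C$ such that
\begin{equation}\label{dz}
|f(z)-P_n(z)|\le C\,d_n(z)^\alpha,\qquad z\in L,\ n\ge1.
\end{equation}
Conversely, let $J\subset L$ or $J\cap L=\emptyset$. If $f$ is continuous on $K$, analytic inside $K$ and satisfies \eqref{dz}, then $f\in A^\alpha(K)$ and such $Q_k$ exist.
\end{thm}

Two questions are not settled here. We do not determine the exact scale for every $K\subset\R^d$ with an infinite kernel. In Theorem \ref{thmdz} we prove only sufficiency when $J$ has points both on $L$ and inside it.

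The qualitative theory of approximation by integer polynomials is presented in \cite{Fe}; for the complex plane see also Alper's criterion, referred to in \cite{Tr2}. On $[0,1]$, Kantorovich \cite{Ka} obtained rates by rounding Bernstein polynomials, and Draganov \cite{Dr} found when these rounded polynomials also approximate the derivatives, with estimates of the error. G\"unt\"urk and Li \cite{GL} treat a coarser lattice. In several variables, Trigub \cite{Tr3} found exact rates for the approximation of constants on cubes and balls. We know of no earlier rates for sets with an infinite kernel.

Successive rounding in a triangular basis, and expansion in powers of a small polynomial, are classical devices (see \cite{Fe,Ge,Tr1}). Lipnicki \cite{Li} proved a sharp bound for rounding polynomials with zeros of high order at $0$ and $1$, and Lemma \ref{lmround} is a simple bound of that kind. The new point in Theorems \ref{thmgen}--\ref{thmbox} is a relation between two directions. A bounded integer polynomial of degree $n$ needs about $m/\log n$ derivatives across the kernel to produce $m$ oscillations along a long piece of it, and that many derivatives suffice.

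\section{Proof of the direct estimates in $\R^d$}

We take a real polynomial close to $f-Q$, multiply it by a factor that vanishes to high order on the kernel, and round the product.

Let $(\Psi,\ell)$ satisfy \eqref{loj}. Choose small polynomials $S_1,\dots,S_r$ whose common zero set is $V(K)$. For large $h$ the polynomial $S:=\sum S_j^{2h}$ satisfies $0\le S<1$ on $K$, and $S>0$ on $K\setminus J$. By Dini's theorem, $(1-S)^N\Psi\to0$ uniformly on $K$. So we can fix an integer polynomial $\Phi:=(1-S)^N\Psi$ with
\begin{equation}\label{Phi}
c\,\rho^{\,\ell}\le\Phi<1/2\quad\text{on }K.
\end{equation}
If $\Psi$ is a sum of squares, then also $|\nabla\Phi|\le c\sqrt{\Phi}$ on $K$.

We write $g:=f-Q$. Taylor's formula at the nearest point of $J$ gives
\begin{equation}\label{flat}
|\partial^a g|\le c\,\rho^{\,s-|a|}\,\Omega(\rho),\qquad |a|\le s.
\end{equation}
If $J$ is empty, we get \eqref{flat} by adding to $Q$ a Taylor polynomial of $g$ of degree $s$ with rounded coefficients. This does not change $\Omega$.

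With $T_\nu$ the Chebyshev polynomial, let
\[
u_\nu(t):=\frac{1-T_\nu(1-2t)}{2\nu^2t}=\left(\frac{\sin\nu\theta}{\nu\sin\theta}\right)^2,\qquad t=\sin^2\theta .
\]
This is a polynomial of degree $\nu-1$, and
\begin{equation}\label{u}
u_\nu(0)=1,\qquad 0\le u_\nu(t)\le\min\{1,(\nu^2t)^{-1}\},\quad t\in[0,1].
\end{equation}

\begin{lem}\label{lmcut}
Let $k\ge 6s+2$ and $\nu\ge2$. There is a real polynomial $\varphi$ of degree at most $4k\nu$, divisible by $t^k$, such that
\[
|(1-\varphi)^{(j)}(t)|\le c\,\nu^{2j}(1+\nu^2t)^{-2s-1},\qquad t\in[0,1],\ 0\le j\le s.
\]
The constant $c$ depends only on $s$.
\end{lem}

\begin{proof}
Fix $\chi\in C^\infty[0,1]$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[3/4,1]$. Let
\[
\psi(v):=\sum_{i=0}^{4k}\chi\Big(\frac{i}{4k}\Big)p_{4k,i}(v),\qquad p_{N,i}(v):=\binom Ni v^i(1-v)^{N-i},
\]
be its Bernstein polynomial. It is divisible by $(1-v)^k$, so $\varphi:=\psi(u_\nu)$ is divisible by $t^k$. We have
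\[
(1-\psi)^{(j)}(v)=\frac{(4k)!}{(4k-j)!}\sum_{i}\Delta^j_{1/(4k)}(1-\chi)\Big(\frac i{4k}\Big)\,p_{4k-j,i}(v).
\]
The differences are $O(k^{-j})$, and they vanish for $i\le k-j$. Put $M:=2s+1$. For $i>k-j$ we have $i(i-1)\cdots(i-M+1)\ge(k/2)^M$, whereas
\[
\sum_i i(i-1)\cdots(i-M+1)\,p_{4k-j,i}(v)\le(4kv)^M .
\]
Hence $|(1-\psi)^{(j)}(v)|\le c\,v^M$ on $[0,1]$. By Markov's inequality, $|u_\nu^{(j)}|\le c\,\nu^{2j}$. The chain rule and \eqref{u} complete the proof.
\end{proof}

\begin{lem}\label{lmreal}
For small $\delta>0$ let $m:=\lceil1/\delta\rceil$ and $\nu:=\lceil\delta^{-\ell/2}\rceil$. There is a real polynomial $p$ of degree at most $m$ such that, uniformly in $k\ge6s+2$,
\[
\big\|\partial^a\big(g-p\,\varphi(\Phi)\big)\big\|_K\le c\,\delta^{\,s-\lambda|a|}\,\Omega(\delta),\qquad|a|\le s.
\]
Here $\lambda:=1$ if $(\Psi,\ell)$ is regular, and $\lambda:=\ell$ otherwise.
\end{lem}

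\begin{proof}
Jackson's theorem on simultaneous approximation with real coefficients (see \cite{BBL}) provides $p$ with
\[
\|\partial^a(g-p)\|_K\le c\,\delta^{s-|a|}\Omega(\delta),\qquad |a|\le s.
\]
For $0<|b|\le s$ we have on $K$
\[
\nu^2|\partial^b\Phi|\le c\,\delta^{-\lambda|b|}(1+\nu^2\Phi)^{1/2}.
\]
This is clear if $\lambda|b|\ge\ell$. The only other case is that of a regular pair with $\ell=2$ and $|b|=1$, where it follows from $|\nabla\Phi|\le c\sqrt\Phi$. By \eqref{Phi}, $1+\nu^2\Phi\ge c\,(1+\rho/\delta)$. Therefore the chain rule and Lemma \ref{lmcut} give
\[
|\partial^b(1-\varphi(\Phi))|\le c\,\delta^{-\lambda|b|}(1+\rho/\delta)^{-s-1},\qquad|b|\le s.
\]
Since $\Omega(\rho)\le(1+\rho/\delta)\,\Omega(\delta)$, \eqref{flat} yields
\[
|\partial^a g|\le c\,\delta^{s-|a|}\,\Omega(\delta)\,(1+\rho/\delta)^{s+1}.
\]
It remains to apply the Leibniz rule to $g-p\,\varphi(\Phi)=(g-p)\varphi(\Phi)+g\,(1-\varphi(\Phi))$.
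\end{proof}

\begin{lem}\label{lmround}
Let $w$ be a real polynomial with $w(0)=1$ and $\deg w\le N/2$. For every real polynomial $F$ of degree at most $N$ that is divisible by $t^k$, there is $\widetilde F\in\Z[t]$ of degree at most $N$, divisible by $t^k$, such that
\[
|F(t)-\widetilde F(t)|\le t^k|w(t)|+2^{-N/2},\qquad t\in[0,1/2].
\]
In particular, for $N=4k\nu$ we can achieve
\begin{equation}\label{round}
\|F-\widetilde F\|_{[0,1/2]}\le2\nu^{-2k}.
\end{equation}
\end{lem}

\begin{proof}
Put $b_j:=t^jw$ for $j\le N/2$ and $b_j:=t^j$ for $N/2<j\le N$. The lowest term of $b_j$ is $t^j$, and $\deg b_j\le N$. For $j=k,\dots,N$ in turn, subtract $\theta_jb_j$ with $|\theta_j|\le1/2$ so as to make the coefficient of $t^j$ an integer. Summing two geometric series gives the first estimate. For \eqref{round} take $w=u_\nu^k$ and use \eqref{u}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}]
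We use Lemma \ref{lmreal} with
\[
k:=\lceil Am/\log\nu\rceil,
\]
where $A$ is a large constant. Write $p\,\varphi(\Phi)=\sum_{|\mu|\le m}x^\mu F_\mu(\Phi)$, each $F_\mu$ being a constant multiple of $\varphi$. Take $\widetilde F_\mu$ as in \eqref{round}, and set $R:=\sum x^\mu\widetilde F_\mu(\Phi)$. This polynomial has integer coefficients.

We apply Markov's inequality on $[0,1/2]$ to $F_\mu-\widetilde F_\mu$. Since $k\nu$ is bounded by a power of $m$, for large $A$ and small $\delta$ we obtain
\[
\|\partial^a(p\,\varphi(\Phi)-R)\|_K\le c^{\,m}(k\nu)^{2s}e^{-2Am}\le e^{-m},\qquad|a|\le s.
\]
Thus $P:=Q+R$ satisfies
\begin{equation}\label{crude}
\|\partial^a(f-P)\|_K\le c\,\delta^{\,s-\lambda|a|}\,\Omega(\delta),\qquad|a|\le s.
\end{equation}
Moreover,
\[
\deg R\le m+4k\nu\deg\Phi\le\frac{c\,\delta^{-1-\ell/2}}{\log(1/\delta)}.
\]
This is at most $n$ if $\delta$ is a large enough constant multiple of $(n\log n)^{-2/(\ell+2)}$. The first two assertions follow.

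For the last one we keep this $\delta$ and put $\varepsilon:=n^{-\gamma}$. Let $g_1$ be the convolution of $g$, at scale $\varepsilon$, with a smooth compactly supported kernel of integral $1$ whose moments of orders $1,\dots,s$ vanish. Let $\chi_\varepsilon$ be a smooth function, equal to $1$ near $J$ and to $0$ where $\rho\ge\varepsilon$, with $|\partial^b\chi_\varepsilon|\le c_b\,\varepsilon^{-|b|}$. Set $g_2:=(1-\chi_\varepsilon)g_1$. On a slightly smaller cube, the usual estimates for convolutions and \eqref{flat} give
\[
|\partial^a(g-g_2)|\le c\,\varepsilon^{s-|a|}\Omega(\varepsilon)\quad(|a|\le s),\qquad
|\partial^ag_2|\le c_a\,\varepsilon^{s-|a|}\Omega(\varepsilon)\quad(|a|>s).
\]
The function $g_2$ vanishes near $J$, so \eqref{crude} applies to it with any $s'>s$ in place of $s$. For $|a|\le s$ the resulting error is at most
\[
c\,(\delta/\varepsilon)^{s'+1}\,\delta^{-\ell s}\,\varepsilon^s\,\Omega(\varepsilon).
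\]
As $\delta/\varepsilon$ is bounded by a negative power of $n$, this does not exceed $c\,\varepsilon^s\Omega(\varepsilon)$ for a large fixed $s'$.
\end{proof}

In that proof $k$ had to be large in order to offset the exponential size of the monomials. When $V(K)$ is finite, another basis allows us to keep $k$ fixed.

\begin{proof}[Proof of Theorem \ref{thmfin}]
If $K$ has diameter less than $4$, it lies in a box with short sides. Then there is a non-zero small polynomial in each single variable, so $V(K)$ is finite.

Let now $V(K)$ be finite. Since it is defined over $\Q$, the ideal of all polynomials vanishing on it has integer generators $H_1,\dots,H_r$. Their gradients span $\R^d$ at each point of $J$. Hence $\Psi:=\sum H_j^2$ and $\ell=2$ form a regular pair. Choose non-constant $G_i\in\Z[x_i]$, $i=1,\dots,d$, in that ideal. There are a finite union $K'\supset K$ of closed cubes and an integer $\Lambda\ge2$ such that
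\[
0\le\Phi\le1/2,\qquad|G_i|\le\Lambda\sqrt\Phi\qquad\text{on }K'.
\]

We use Lemma \ref{lmreal} with $k:=6s+2+d$; here $\nu=m$. The polynomial $p$ is a linear combination of at most $(m+1)^d$ products $x^\mu G^\beta$, where $\mu_i<\deg G_i$, $|\beta|\le m$ and $G^\beta:=\prod G_i^{\beta_i}$. Thus
\[
p\,\varphi(\Phi)=\sum x^\mu G^\beta F_{\mu,\beta}(\Phi),
\]
each $F_{\mu,\beta}$ being a constant multiple of $\varphi$. We round $F_{\mu,\beta}$ by Lemma \ref{lmround} with
\[
w:=u_m^k\,u_\Lambda^{|\beta|},\qquad N:=4(k+\Lambda)m .
\]
By \eqref{u}, $\Lambda\sqrt t\,u_\Lambda(t)\le1$ and $t\,u_m(t)\le m^{-2}$. So each term changes on $K'$ by at most
\[
c\,\big(m^{-2k}+\Lambda^m2^{-N/2}\big)\le c\,m^{-2k}.
\]
We obtain an integer polynomial $R$ of degree at most $c\,m$. Markov's inequality on the cubes of $K'$ gives
\[
\|\partial^a(p\,\varphi(\Phi)-R)\|_K\le c\,m^{d+2s-2k}\le c\,m^{-s-1},\qquad|a|\le s.
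\]
It remains to take $P:=Q+R$, with $\delta$ a large constant multiple of $1/n$.
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorem \ref{thmbox}]
First we show that
\[
J(K)=J(I_1)\times\dots\times J(I_d).
\]
The inclusion $\subset$ holds because a polynomial that is small on $I_i$ is small on $K$. Conversely, let $P$ be small on $K$, and substitute $x_i=a_i\in J(I_i)$ for all short sides. Suppose that the resulting polynomial in the remaining variables is not zero. Its lexicographically leading coefficient is a non-zero algebraic integer. After applying an automorphism of $\overline\Q$, which keeps each $a_i$ in $I_i$, we may assume that this coefficient has modulus at least $1$. Using \eqref{cheb} in one variable after another, we get $\|P\|_K\ge1$, a contradiction.

If $J$ is empty, then both $S$ and $1-S$ are small. Hence $V(K)$ is empty and Theorem \ref{thmfin} applies. Let $J$ be non-empty. For each short side let $X_i\in\Z[x_i]$ be the monic polynomial with simple zeros at the points of $J(I_i)$ and no others. Then $\Psi=\sum X_i^2$ and $\ell=2$ form a regular pair. In case (ii) each $X_i$ keeps its sign on $I_i$, so we can take $\Psi=\sum\pm X_i$ and $\ell=1$. Thus cases (ii) and (iii) follow from Theorem \ref{thmgen}.

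Let finally no side be longer than $4$. We take $\Psi=\sum X_i^2$, $k=6s+2+d$ and $\nu=m$, and write $p\,\varphi(\Phi)=\sum_{|\mu|\le m}x^\mu F_\mu(\Phi)$. Let $T^*_\mu$ be the product of the monic Chebyshev polynomials of degrees $\mu_i$ on the sides $I_i$. Then $\|T^*_\mu\|_K\le2^d$ and $\deg(T^*_\mu-x^\mu)<|\mu|$.

We go through the indices $\mu$ in order of decreasing $|\mu|$ and subtract $T^*_\mu\cdot(F_\mu-\widetilde F_\mu)(\Phi)$, with $\widetilde F_\mu$ as in \eqref{round}. This replaces the current $F_\mu$ by $\widetilde F_\mu$. Apart from that, it changes only the $F_{\mu'}$ with $|\mu'|<|\mu|$, and they remain divisible by $t^k$ and of degree at most $4km$. We end with an integer polynomial of degree at most $c\,m$, which differs from $p\,\varphi(\Phi)$ on $K$ by at most $c\,m^{d-2k}$. Markov's inequality on $K$ completes the argument as in the previous proof.
\end{proof}

\section{Optimality of the assumptions and of the rates}

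We first verify that \eqref{cond} is necessary. Let $P_n$ be integer polynomials with $\partial^aP_n\to\partial^af$ uniformly on $K$ for $|a|\le s$. For some $N$ and all $n\ge N$ the polynomials $\partial^a(P_n-P_N)$ are small, so they vanish on $J$. Hence \eqref{cond} holds with $Q=P_N$.

The lower estimates come from restricting an integer polynomial to a curve that runs close to the kernel.

\begin{lem}\label{lmlow}
Let $\Gamma:I\to\R^d$ be a polynomial map, $\tau_0$ an interior point of $I$, and $\kappa\in\{1,2\}$. Let $v\in\R^d$ and $\Gamma'(\tau_0)$ be linearly independent. Assume that:
\begin{itemize}
\item[\rm(a)] for $\tau$ near $\tau_0$ and small $t>0$, the point $\Gamma(\tau)+tv$ lies in $K$ and $\rho(\Gamma(\tau)+tv)\ge c\,t$;
\item[\rm(b)] for every integer polynomial $P$ of degree at most $n$, $n\ge 2$, with $\|P\|_K\le2$, the coefficients of $P(\Gamma(\tau)+tv)=\sum_jF_j(\tau)t^j$ satisfy
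\[
\|F_j\|_I\le2\,(c_0n/j)^{\kappa j}\quad(j\ge1),\qquad\deg F_j\le c\,(j+1)\log n\quad(j\ge0).
\]
\end{itemize}
Then $\delta_n=(n\log n)^{-\kappa/(\kappa+1)}$ is a lower scale for $K$.
\end{lem}

\begin{proof}
The map $(\tau,t)\mapsto\Gamma(\tau)+tv$ is bi-Lipschitz near $(\tau_0,0)$. For a small fixed $\varepsilon>0$ and a large $i_0$ we put
\[
t_i:=2^{-i},\qquad x_{i,h}:=\Gamma(\tau_0+ht_i)+t_iv,\qquad i\ge i_0,\quad 0\le h\le\varepsilon/t_i .
\]
The balls with centres $x_{i,h}$ and radii $\varepsilon t_i$ are pairwise disjoint and do not meet $J$. Let $\eta$ be a smooth function, supported in the unit ball, with $\eta(0)=1$. We define
\[
f(x):=\sum_{i,h}(-1)^h\,t_i^s\,\omega(t_i)\,\eta\Big(\frac{x-x_{i,h}}{\varepsilon t_i}\Big).
\]
The derivatives of order $s$ of each term have modulus of continuity at most $c\,\omega(t_i)\min\{1,\delta/t_i\}\le c\,\omega(\delta)$. Since the supports are disjoint and $\omega(\delta)\ge c\,\delta$, we have $f\in C^s$ and $\Omega\le c\,\omega$. Also, \eqref{cond} holds with $Q=0$, and $\|f\|_K\le1$.

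Let $P$ be an integer polynomial of degree at most $n$ with $\|f-P\|_K\le1$. Let $c_1$ be a small constant. Choose $t=t_i$ in $(c_1\delta_n/2,\,c_1\delta_n]$ and set $k:=\lceil2c_0nt^{1/\kappa}\rceil$. By (b), $P(\Gamma(\tau)+tv)$ differs on $I$ by at most $2^{1-k}$ from the polynomial $F(\tau):=\sum_{j\le k}F_j(\tau)t^j$. For large $n$ we have
\[
\deg F\le c\,nt^{1/\kappa}\log n\le c\,c_1^{1+1/\kappa}/t<\varepsilon/t-1 .
\]
So $F$ cannot have the sign $(-1)^h$ at all the points $\tau_0+ht$. Consequently,
\[
\|f-P\|_K\ge t^s\omega(t)-2^{1-k}.
\]
As $k\ge n^{1/3}$ for large $n$, this proves \eqref{lower}.
\end{proof}

To check (b) we use classical inequalities of Bernstein and the Markov brothers. A polynomial $q$ of degree at most $n$ on an interval $\Delta$ satisfies
\begin{equation}\label{markov}
|q^{(j)}(y)|/j!\le(c_0n/j)^{\kappa j}\,\|q\|_\Delta,\qquad j\ge1,
\end{equation}
with $\kappa=2$ at every $y\in\Delta$, and with $\kappa=1$ at any fixed interior point $y$.

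\begin{proof}[Proof of Theorem \ref{thmlow}]
Since $J\ne K$, there is a small polynomial $G\ne0$. By \eqref{cheb}, this forces $d\ge2$. Let $G_0(\tau,y)$ be the lowest non-zero homogeneous part, with respect to $y$, of $G(\Gamma(\tau)+y)$. We choose an interior point $\tau_0$ of $I$ and $v\in\Z^d$ such that $G_0(\tau_0,v)\ne0$ and $v$, $\Gamma'(\tau_0)$ are linearly independent. Then $G(\Gamma(\tau)+ty)\ne0$ for $(\tau,y)$ near $(\tau_0,v)$ and small $t>0$. Since $G$ vanishes on $J$, condition (a) holds.

For some $r>0$ the points $\Gamma(\tau)+tv$, $\tau\in I$, $|t|\le r$, lie in $K$. Hence \eqref{markov} gives the first inequality in (b) with $\kappa=1$. The polynomials $F_j$ have integer coefficients and $|I|>4$, so \eqref{cheb} gives the second one. Now Lemma \ref{lmlow} applies.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorem \ref{thmbox}]
In cases (ii) and (iii) we number the sides so that $|I_1|>4$ and $I_2$ is short. In case (iii) we also require that $J(I_2)$ contain an interior point $a_2$ of $I_2$, and we put $\kappa=1$. In case (ii) we take any $a_2\in J(I_2)$ and put $\kappa=2$. For $i\ge3$ let $a_i\in J(I_i)$ if $I_i$ is short, and $a_i\in I_i\cap\Z$ otherwise.

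Set $\Gamma(\tau):=(\tau,a_2,\dots,a_d)$, $\tau\in I_1$, and let $v=\pm e_2$ point into $K$. Condition (a) is clear, and the first inequality in (b) is \eqref{markov}. All conjugates of $(a_2,\dots,a_d)$ lie in $I_2\times\dots\times I_d$. So, by \eqref{markov} again, all conjugates of the polynomial $F_j$ are bounded on $I_1$ by $2(cn^2)^j$. If $F_j\ne0$, its leading coefficient is a non-zero algebraic integer, which has a conjugate of modulus at least $1$. Now \eqref{cheb} gives the second inequality in (b), and Lemma \ref{lmlow} applies.

In case (i) we use the function $f$ from the proof of Lemma \ref{lmlow}, built along a segment in the interior of $K$ that does not meet $J$. The restriction of $P$ to a line has degree at most $n$. Hence the same argument on sign changes works with $t$ a small multiple of $1/n$.
\end{proof}

\begin{rem}\label{remell}
For every $\ell\ge1$ there is $K\subset\R^2$ that satisfies \eqref{loj} and has the lower scale $(n\log^4n)^{-2/(\ell+2)}$.

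Let $\varepsilon_i:=2^{-i}$, and let $A_i$ be the set of even multiples of $\varepsilon_i$ in the middle third of $[5+(i+1)^{-2},5+i^{-2}]$. Let $K$ consist of the rectangle $[0,5]\times[0,1/2]$ and the points $(x,0)$ and $(x+\varepsilon_i,\varepsilon_i^\ell)$ with $x\in A_i$, $i\ge i_0$. Then $J=K\cap\{y=0\}$, and \eqref{loj} holds with $\Psi=y$. Let $f$ be the sum of bumps of radius $\varepsilon_i/2$ and alternating heights $\pm\varepsilon_i^s\omega(\varepsilon_i)$, centred at the points $(x+\varepsilon_i,\varepsilon_i^\ell)$.

For $P=\sum F_j(x)y^j$, condition (b) holds on $[0,5]$ with $\kappa=2$. Choose $\varepsilon_i$ comparable to a small multiple of $(n\log^4n)^{-2/(\ell+2)}$, so that $i\asymp\log n$. On $[5,5+i^{-2}]$ we have $|F_j|\le\exp(c\deg F_j/i)\,\|F_j\|_{[0,5]}$. So (b) holds there too, with a larger $c_0$. On the line $y=\varepsilon_i^\ell$, the truncation used in Lemma \ref{lmlow} has an error smaller than any power of $1/n$. Its degree is at most $c\,n\varepsilon_i^{\ell/2}\log n<\#A_i-1$, because $\#A_i\asymp i^{-3}/\varepsilon_i$. The argument on sign changes gives \eqref{lower}.
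\end{rem}

\section{Proof of the estimate in the complex plane}

In this section ``integer polynomial'' means an element of $\Z[i][z]$, and constants $C$ are independent of $n$ and $z$. We use the following known facts about a quasidisk $K$ (see \cite{ABD,DS} for (F1), (F2), (F4), and \cite{APV} for (F3)).

\begin{itemize}
\item[(F1)] There is $\sigma>0$ such that, for $z,b\in L$,
\[
C^{-1}n^{-2}\le d_n(z)\le Cn^{-\sigma},\qquad d_n(z)\le Cd_{2n}(z),
\]
\[
d_n(b)\le Cd_n(z)\big(1+|z-b|/d_n(b)\big)^{1/\sigma}.
\]
Any two points of $K$ are joined in $K$ by an arc of length comparable to their distance. Hence, for $f\in A^\alpha(K)$, the Taylor remainder of order $s$ at $b$ is $O(|z-b|^\alpha)$.
\item[(F2)] For $b\in L$ and a positive integer $M$ there are polynomials $v_b$ of degree at most $n$ such that $v_b(b)=1$ and
\[
|v_b(z)|\le C\big(1+|z-b|/d_n(b)\big)^{-M},\qquad z\in L.
\]
One takes $v_b(z)=1-(b-z)K_n(b,z)$, where $K_n$ is a Dzyadyk kernel. By the maximum principle, $|v_b|\le C$ and $|(z-b)^Mv_b|\le Cn^{-\sigma M}$ on $K$.
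\item[(F3)] For $f\in A^\alpha(K)$ there are complex polynomials $p_n$ of degree at most $n$ with $|f-p_n|\le Cd_n^\alpha$ on $L$, which converge to $f$ faster than any power of $1/n$ on compact subsets of the interior of $K$.
\item[(F4)] If $f$ is continuous on $K$ and analytic inside, and \eqref{dz} holds with complex polynomials $P_n$, then $f\in A^\alpha(K)$. Moreover, $P_{2^m}^{(j)}\to f^{(j)}$ uniformly on $K$ for $j\le s$.
\end{itemize}

Since $\operatorname{cap}K<1$, Fekete's theorem (see \cite{Fe}) gives a monic integer polynomial $G$ with $\|G\|_K<1$. It vanishes on $J$, because a non-zero algebraic integer has a conjugate over $\Q(i)$ of modulus at least $1$. We write $X=X_0X_1$, where $X_0$ is the product of those monic irreducible factors of $X$ whose zeros all lie in the interior of $K$.

\begin{lem}\label{lmc}
For every $A>0$ there are $B>0$ and an integer $r>s$ with the following property. Let $n$ be large and $h:=\lceil B\log n\rceil$. If $p\in\C[z]$ is congruent to an integer polynomial modulo $X_0^hX_1^r$, then there is an integer polynomial $P$ with $\deg P\le\max\{\deg p,2n\}$ and $\|p-P\|_K\le Cn^{-A}$.
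\end{lem}

\begin{proof}
Let $k$ be the least integer with $\|G\|_K^k\le n^{-A}$, and choose $B$ so that $h\ge\deg G^k$. All monic divisors of $G^k$ in $\C[z]$ are bounded on $K$ by $n^{A_1}$, where $A_1$ does not depend on $r$ or $n$.

Let $D$ be the product of $X_1^r$ and the largest divisor of $G^k$ that is composed of factors of $X_0$. For large $n$ we have $D\mid G^k$, and $p=Q+Dq$ with an integer polynomial $Q$ and $q\in\C[z]$. We will enlarge $D$ to $G^k$ one irreducible factor at a time, changing $p$ slightly at each step.

Let $Y$ be a monic irreducible factor of $G^k/D$ over $\Z[i]$. Either $Y\mid X_1$, and then $Y$ has a zero $b\in L$, or $Y$ has a zero $b\notin K$. As $R$ runs through the integer polynomials, the vectors $(R(a))_{Y(a)=0}$ form a full lattice in $\C^{\deg Y}$. By Minkowski's theorem there is an integer polynomial $\xi$, not divisible by $Y$, with $|\xi(a)|<1$ at all zeros $a\ne b$ of $Y$.

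Put $\eta:=n^{-A-A_1-1}$. We approximate the vector $(q(a)\xi(a)^{-j})$ by a lattice point and multiply by $\xi^j$, with a suitable $j\asymp\log(1/\eta)$. This gives an integer polynomial $R$ for which $e_a:=q(a)-R(a)$ satisfy
\[
|e_a|\le\eta\quad(a\ne b),\qquad|e_b|\le\eta^{-A_2},
\]
where $A_2$ depends only on $G$ and $K$.

Let $l_a$ be the fundamental Lagrange polynomials for the zeros of $Y$. If $Y\mid X_1$, let $U:=v_b$ be given by (F2) with $M=r$. Then $\|DU\|_K\le Cn^{A_1-\sigma r}$, because $(z-b)^r$ divides $D$. If $b\notin K$, let $U$ be a polynomial of degree at most $n$ with $U(b)=1$ and $\|U\|_K$ exponentially small in $n$. It exists because $K$ has a connected complement, and the same bound for $DU$ holds. We subtract from $p$ the polynomial
\[
D\Big(e_b\,l_b\,U+\sum_{a\ne b}e_a\,l_a\Big).
\]
The result is congruent to $Q+DR$ modulo $DY$. The subtracted polynomial has degree at most $2n$. Its norm is at most $Cn^{A_1}(\eta+\eta^{-A_2}n^{-\sigma r})$, which does not exceed $Cn^{-A-1}$ if $r$ is fixed large enough.

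After at most $h$ steps we reach a polynomial $Q+G^kq$ with an integer $Q$. Since $G$ is monic, we may assume that $\deg Q<\deg G^k$. We expand $q=\sum_jG^jq_j$ with $\deg q_j<\deg G$ and round the coefficients of the $q_j$ to the nearest Gaussian integers. This does not raise the degree, and the error is at most $C\|G\|_K^k\le Cn^{-A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdz}]
Take $r$ and $h$ from Lemma \ref{lmc} with $A=2\alpha$, $p_n$ from (F3), and $v_b$ from (F2) with a large $M\ge\alpha+\alpha/\sigma$. Put
\[
W:=\prod_{b\in J\cap L}(1-v_b)^r,\qquad p^*:=Q_r+(p_n-Q_r)\,W.
\]
Then $f-p^*=(f-p_n)W+(f-Q_r)(1-W)$, where $|W|\le C$ and $|1-W|\le C\sum_b|v_b|$ on $K$. By \eqref{condc} and (F1), for $z\in L$ we have
\[
|(f-Q_r)v_b|(z)\le C\,d_n(b)^\alpha\big(1+|z-b|/d_n(b)\big)^{\alpha-M}\le C\,d_n(z)^\alpha .
\]
Hence $|f-p^*|\le Cd_n^\alpha$ on $L$. On small fixed discs around the points of $J\setminus L$ we have $|f-p^*|\le Cn^{-\sigma M}$.

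Let $\Pi:=\prod_{b\in J\cap L}(z-b)^r$. Let $H$ be the Hermite polynomial that interpolates $(f-p^*)/\Pi$ with multiplicity $h$ at the points of $J\setminus L$ ($H=0$ if there are none). Hermite's integral formula, taken over the boundaries of the discs, gives
\[
\|\Pi H\|_K\le C\,C_1^{\,h}\,n^{-\sigma M},
\]
where $C_1$ depends only on $K$. Since $h=O(\log n)$, this is at most $Cn^{-2\alpha}$ if $M$ is large enough.

The polynomial $p:=p^*+\Pi H$ agrees with $Q_r$, and hence with $Q_h$, with multiplicity $r$ on $J\cap L$. It agrees with $f$, and hence with $Q_h$, with multiplicity $h$ on $J\setminus L$. So $p\equiv Q_h\pmod{X_0^hX_1^r}$ for large $n$. Lemma \ref{lmc} now gives an integer polynomial $P$ of degree at most $Cn$ with
\[
|f-P|\le C\,d_n^\alpha+Cn^{-2\alpha}\le C\,d_n^\alpha\quad\text{on }L.
\]
As $d_n\le Cd_{2n}$, we get \eqref{dz} by replacing $n$ with $[n/C]$. The finitely many remaining values of $n$ are covered by enlarging $C$.

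Conversely, let \eqref{dz} hold. By (F4), $f\in A^\alpha(K)$. Since $X$ is monic, the residues of the integer polynomials form a discrete subgroup of $\C[z]/(X^k)$ for each $k$. If $J\subset L$, then by (F4) the residues of $P_{2^m}$ modulo $X^{s+1}$ converge, so they are eventually constant. We can then take all $Q_k$ equal to one $P_{2^m}$ with large $m$. If $J\cap L=\emptyset$, then all derivatives of $P_n$ converge on $J$ to those of $f$. Hence, for each $k$, the residues of $P_n$ modulo $X^k$ are eventually constant, and their limits are the required $Q_k$.
\end{proof}

\end{document}
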